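# Boundaries of planar graphs, via tripods and barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angel, Barlow, Gurel-Gurevich and Nachmias proved that if a bounded degree triangulation is circle packed in the unit disc, then the unit circle is both its Poisson boundary and its Martin boundary. They proved the same for every "good" straight-line embedding in the disc. We give short proofs of both statements in this generality. The first follows from martingale convergence and the nonplanarity of $K_{3,3}$. The second follows from a factorization of the Green function near a boundary point, obtained from two summations by parts. No heat kernel estimate, Poincaré inequality or previously known Harnack principle is used.

## 1. Introduction

Where does a transient random walk end up? One answer is given by the bounded harmonic functions: each has an almost sure limit along the walk, and is recovered as the expectation of that limit. A finer answer is given by the positive harmonic functions. For planar graphs, both answers can be read from a drawing of the graph.

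A *circle packing* represents the vertices of a planar graph by discs with disjoint interiors, tangent exactly when the vertices are adjacent. We identify each vertex with the centre of its disc and draw the edges as segments. The union of the closed faces is the *carrier*. By a theorem of He and Schramm [HS], a transient one-ended triangulation of bounded degree has a packing whose carrier is the open unit disc $U$. Benjamini and Schramm [BS] showed that the simple random walk $(X_n)$ then converges almost surely to a point $X_\infty\in\partial U$, whose law has no atoms. Angel, Barlow, Gurel-Gurevich and Nachmias [ABGN] proved that this point accounts for all bounded harmonic functions.

**Theorem 1.1** (Poisson boundary [ABGN]). *Suppose that a transient, one-ended triangulation $G=(V,E)$ of bounded degree is circle packed with carrier $U$. Every bounded harmonic function on $G$ has the form $h(v)=\mathbb E_v f(X_\infty)$ for a bounded Borel function $f$ on $\partial U$.*

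Now fix a root $x_0$, let $g$ be the Green function, and define the *Martin kernel* by $M_y(x)=g(x,y)/g(x_0,y)$. The *Martin boundary* consists of the pointwise limits of $M_y$ as $y$ leaves every finite set, and carries the topology of pointwise convergence. A positive harmonic function is *minimal* if every nonnegative harmonic function below it is a multiple of it.

**Theorem 1.2** (Martin boundary [ABGN]). *In the setting of Theorem 1.1:*

1. *For vertices $y_n$, the functions $M_{y_n}$ converge pointwise exactly when the points $y_n$ converge in the plane.*
2. *For each $\xi\in\partial U$, the function $M_\xi=\lim_{y\to\xi}M_y$ is minimal harmonic.*
3. *The map $\xi\mapsto M_\xi$ is a homeomorphism from $\partial U$ onto the Martin boundary.*

The proof in [ABGN] establishes volume doubling and a Poincaré inequality for a diffusion on the edges. It then applies the theory of Sturm [St] and the boundary Harnack principle of Lierl and Saloff-Coste [LS]. That principle has since been derived from the elliptic Harnack inequality in general spaces [BM, Ch].

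Georgakopoulos [Ge] proved the analogue of Theorem 1.1 for square tilings. Hutchcroft and Peres [HP], adapting an argument from [AHNR], gave a much shorter proof of Theorem 1.1, which is the closest earlier work to Section 3. Their results on the Martin boundary take Theorem 1.2 as an input.

### 1.1. Good embeddings of planar graphs

Let $G$ be a connected simple graph of bounded degree, drawn in the plane with straight edges. Following [Che, ABGN], the drawing is *$(D,\eta)$-good* if

- (a) every face is a convex polygon with interior angles at most $\pi-\eta$;
- (b) the lengths of two edges with a common endpoint have ratio at most $D$.

As in [ABGN], there is no outer face: each edge borders two faces, and the faces at a vertex fill a neighbourhood of it. When the carrier is $U$, the faces therefore form a locally finite tiling of $U$.

We allow edge weights $w_e\in[D^{-1},D]$. The walk steps from $v$ to $v'$ with probability $w_{vv'}/w_v$, where $w_v=\sum_{v'\sim v}w_{vv'}$.

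**Theorem 1.3** ([ABGN, Theorems 1.1′ and 1.2′]). *Let $G$ be a weighted graph as above, with a good embedding whose carrier is $U$. Then the walk is transient, it converges almost surely to a point of $\partial U$, and the conclusions of Theorems 1.1 and 1.2 hold.*

The ring lemma [RS] says that, in a packing of a bounded degree triangulation, the ratio of the radii of tangent discs is bounded in terms of the maximal degree. Such a packing is therefore good, and Theorem 1.3 contains Theorems 1.1 and 1.2. We prove Theorem 1.3. The estimates in [ABGN] for exit times and exit distributions of discs are separate results, which we neither use nor reprove.

### 1.2. About the proofs and the organization of the paper

Section 2 collects the elementary geometry. Section 3 treats the Poisson boundary. Its main point is deterministic: an *arbitrary* function on a plane graph can have two different asymptotic values at only countably many boundary points. This is a graph version of Bagemihl's ambiguous point theorem [Ba], and a relative of Moore's triod theorem [Mo]. We are not aware of an earlier application of it to Poisson boundaries.

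As in [AHNR, HP], the inputs are planarity and the absence of atoms, but no hitting criterion or estimate of hitting probabilities is needed. Given the theorem of Benjamini and Schramm, Section 3.1 alone proves Theorem 1.1. Section 3.2 proves convergence and the absence of atoms for good embeddings. As in [BS, ABGN], the reason is that boundary points have zero capacity.

Section 4 shows that $g(x,y)$ is comparable to a product $a(x)b(y)$ when $y$ is near a boundary point and $x$ is far from it. This is a form of the boundary Harnack principle.

- The upper bound is a discrete relative of an estimate of Caffarelli, Fabes, Mortola and Salsa [CFMS]. We prove it with the ground state identity.
- The lower bound combines Moser's logarithmic test function [Ms] with a length–area argument, as in the proof of the interior Harnack inequality in two dimensions (see Granlund [Gr]). To reach the boundary, we let the cutoff function jump across a path on which the Green function is large.

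Section 5 deduces the Martin boundary. The final uniqueness step there is Ancona's [An], and is also used in [Ai, ABGN].

## 2. Preliminaries

We work in the setting of Theorem 1.3. The constants $c,C>0$ depend only on $D$, $\eta$ and the maximal degree. Faces are closed, and $B(\xi,r)$ is an open Euclidean disc.

**Lemma 2.1** (Shape of faces). *Each face $F$ has at most $C$ sides, all of length at least $c\operatorname{diam}F$. Moreover,*
$$\operatorname{area}F\ge c(\operatorname{diam}F)^2,\qquad \operatorname{diam}F\le C(1-|z|)\quad\text{for all }z\in F.$$

*Proof.* The exterior angles are at least $\eta$, so there are at most $2\pi/\eta$ sides. By (b), they are all comparable to $\operatorname{diam}F$. Some interior angle lies in $[\pi/3,\pi-\eta]$, and the triangle spanned by its two sides gives the area bound.

Let $v=|v|n$ be a vertex, with $n$ a unit vector. By (a), some edge $vv'$ makes an angle at most $(\pi-\eta)/2$ with $n$. Since $v'\in U$, we have $|v'-v|\sin(\eta/2)\le1-|v|$. This gives the last bound at the vertices of $F$, and concavity of $1-|z|$ extends it to $F$. ∎

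In particular, the closure of $V$ is $V\cup\partial U$. We can also fix a constant $\kappa\ge4$ such that
$$|z'-\xi|\le\kappa|z-\xi|\qquad\text{whenever $z,z'$ lie in one face and }\xi\in\partial U.\tag{2.1}$$
Comparing areas then gives
$$\sum_{F:\,F\cap \overline{B(\xi,\rho)}\ne\emptyset}(\operatorname{diam}F)^2\le C\rho^2\qquad(\xi\in\partial U,\ \rho>0).\tag{2.2}$$

For functions on $V$, put
$$\Delta f(v)=\sum_{v'\sim v}w_{vv'}(f(v')-f(v)),\qquad \mathcal E(f,\varphi)=\sum_{vv'\in E}w_{vv'}(f(v)-f(v'))(\varphi(v)-\varphi(v')),$$
and $\mathcal E(f)=\mathcal E(f,f)$. Summation by parts gives $\mathcal E(f,\varphi)=-\sum_v\varphi(v)\Delta f(v)$ if $\varphi$ has finite support, or if $f$ is constant off a finite set.

Let $\psi_{\xi,\rho}(v)=\min\{1,(2-|v-\xi|/\rho)_+\}$. This function is $\rho^{-1}$-Lipschitz and vanishes off $B(\xi,2\rho)$, so (2.2) gives
$$\mathcal E(\psi_{\xi,\rho})\le C.\tag{2.3}$$

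### 2.1. Length and area

Fix $\xi\in\partial U$ and $r>0$ with $R:=\kappa^5r\le1/2$. We use polar coordinates $z=\xi(1-te^{i\theta})$, with $|\theta|<\pi/2$, in which $U=\{0<t<2\cos\theta\}$. Note that $U$ contains all points with $0<t\le1$ and $|\theta|\le1$.

For $s\in[r,R]$, let $A_s$ be the arc $\{z\in U:t=s\}$. For $|\theta|\le1/2$, let $L_\theta$ be the segment $r\le t\le R$ at angle $\theta$, and let $S_\theta$ be the finite set of vertices of the faces meeting $L_\theta$.

Given numbers $m_F\ge0$ and a set $\Gamma\subset U$, write $m(\Gamma)=\sum_{F\cap\Gamma\ne\emptyset}m_F$. Let $\|m\|^2$ be the sum of $m_F^2$ over the faces meeting $\overline{B(\xi,R)}$.

**Lemma 2.2** (Length–area). *We have*
$$\frac1r\int_r^R m(A_s)\,ds+\int_{-1/2}^{1/2}m(L_\theta)\,d\theta\le C\|m\|.$$

*Proof.* A face $F$ meets $A_s$ for a set of $s$ of measure at most $\operatorname{diam}F$. It meets $L_\theta$ for a set of $\theta$ of measure at most $Cr^{-1}\operatorname{diam}F$. Apply Cauchy–Schwarz and (2.2). ∎

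Write $\operatorname{osc}_Ff$ for the oscillation of $f$ over the vertices of $F$. Faces that intersect share a vertex. Hence, if $\Gamma\subset U$ is connected and $v,v'$ are vertices of faces meeting $\Gamma$, then
$$|f(v)-f(v')|\le\sum_{F\cap\Gamma\neq\emptyset}\operatorname{osc}_Ff.\tag{2.4}$$

The *capacity* $\operatorname{cap}S$ of a finite set $S\subset V$ is the infimum of $\mathcal E(f)$ over finitely supported $f$ equal to $1$ on $S$. The walk is transient if and only if some finite set has positive capacity [LP, Chapter 2].

**Lemma 2.3.** *We have $\operatorname{cap}S_\theta\ge c$. In particular, the walk is transient.*

*Proof.* Let $f$ be finitely supported and equal to $1$ on $S_\theta$. Put $m_F=\operatorname{osc}_Ff$, so that $\|m\|^2\le C\mathcal E(f)$. Each arc $A_s$ meets $L_\theta$ and leaves every compact subset of $U$, so $m(A_s)\ge1$ by (2.4). Now use Lemma 2.2. ∎

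### 2.2. The Green function

Let $g(x,y)$ be the expected number of visits to $y$ by the walk from $x$, divided by $w_y$. This normalization makes $g$ symmetric and does not affect $M_y$. Write $g_y=g(\cdot,y)$, so that $-\Delta g_y=\mathbf 1_{\{y\}}$.

Let $\tau_W$ be the hitting time of $W\subset V$. The strong Markov property gives
$$g(x,y)\ge\mathbb E_x[g(X_{\tau_W},y);\tau_W<\infty],\qquad\text{with equality if }y\in W.\tag{2.5}$$
In particular, $g_y\le g(y,y)$ and $g_x\ge\mathbb P_x(\tau_{\{y\}}<\infty)\,g_y$.

Also, *every nonempty set $\{g_y>\lambda\}$ with $\lambda>0$ is connected and contains $y$*. Indeed, if a component missed $y$, then (2.5), applied to its complement, would give $g_y\le\lambda$ on it.

Finally, for finite $S$, the numbers $e_S(z)=w_z\mathbb P_z(X_n\notin S\text{ for all }n\ge1)$, $z\in S$, sum to $\operatorname{cap}S$ [LP, Chapter 2]. Decomposing at the last visit to $S$ gives
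$$\mathbb P_x(\tau_S<\infty)=\sum_{z\in S}g(x,z)e_S(z)\ge\operatorname{cap}S\cdot\min_Sg_x.\tag{2.6}$$

## 3. The Poisson boundary

### 3.1. Asymptotic values

In this subsection $G$ may be any connected, locally finite weighted graph drawn in $U$ with straight, noncrossing edges. Nothing from Section 2 is used.

**Lemma 3.1** (Ambiguous points). *Let $h:V\to\mathbb R$ be any function. For all but countably many $\xi\in\partial U$, the limit of $h$ is the same along all paths that converge to $\xi$ and along which $h$ converges.*

*Proof.* Say that a subgraph *reaches* $\xi$ if it contains a path converging to $\xi$.

Suppose that a connected subgraph $H$ reaches three distinct points $\xi_1,\xi_2,\xi_3\in\partial U$. Erasing loops and initial segments gives three disjoint simple paths converging to these points. Extend them to a spanning tree of $H$, in which they determine three distinct ends. Thus $H$ contains a *tripod*: three simple paths from one vertex, otherwise disjoint, converging to $\xi_1,\xi_2,\xi_3$.

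No connected subgraph disjoint from $H$ can reach the same three points. Otherwise the two tripods, together with the radial rays from the $\xi_i$ to $\infty$, would form a drawing of $K_{3,3}$ on the sphere.

Now suppose that $h$ has different limits along two paths converging to $\xi$, and choose a rational $q$ strictly between these limits. Then $\xi$ is reached by a component $H$ of $\{h>q\}$ and by a component $H'$ of $\{h<q\}$. There are countably many triples $(q,H,H')$, and each accounts for at most two points $\xi$. ∎

**Proposition 3.2.** *Suppose that the walk converges almost surely to a point $X_\infty\in\partial U$ whose law has no atoms. Then every bounded harmonic function has the form $h(v)=\mathbb E_vf(X_\infty)$, with $f$ bounded and Borel.*

*Proof.* By martingale convergence, $Z=\lim h(X_n)$ exists almost surely, and $h(v)=\mathbb E_vZ$.

Start the walk at $x_0$. Sample $\xi$ from the law of $X_\infty$, and then sample two independent paths from the conditional law of the walk given $X_\infty=\xi$. Almost surely, both paths converge to $\xi$, the function $h$ converges along both, and $\xi$ avoids the countable exceptional set of Lemma 3.1. So the two limits of $h$ agree.

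The conditional law of $Z$ given $X_\infty$ is therefore a point mass. That is, $Z=f(X_\infty)$ almost surely, where $f(\xi)=\mathbb E_{x_0}[Z\mid X_\infty=\xi]$. This identity is invariant under time shifts, and every vertex $v$ is visited with positive probability. Hence it also holds $\mathbb P_v$-almost surely, and we take expectations. ∎

### 3.2. Convergence of the walk

We return to good embeddings. The next lemma will also give the upper bound in Section 4.

**Lemma 3.3** (Hitting bound). *Let $\psi:V\to[0,1]$ equal $1$ on a set $W$ and $0$ at a vertex $x$. Suppose that $a>0$, and that $g_x\le a$ at both ends of every edge on which $\psi$ is not constant. Then*
$$\mathbb P_x(\tau_W<\infty)\le4a\,\mathcal E(\psi).$$

*Proof.* Take a finite set $\Lambda$ with $x\in\Lambda\subset V\setminus W$. Let $g^\Lambda_x\le g_x$ be the Green function of the walk killed on leaving $\Lambda$, and put $f=a+g_x^\Lambda$. Then $\Delta f=\nu-\mathbf 1_{\{x\}}$, where $\nu$ is the exit distribution from $\Lambda$ of the walk started at $x$.

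Using primes for the values at the other end of an edge, we have
$$ff'(\psi-\psi')^2+(f-f')(\psi^2f-\psi'^2f')=(\psi f-\psi'f')^2\ge0.$$
Multiply by the edge weights and sum. Since $\psi(x)=0$,
$$a\,\nu(W)\le\sum_v\psi^2f\,\Delta f=-\mathcal E(f,\psi^2f)\le\sum_{e\in E}w_e\,ff'(\psi-\psi')^2\le4a^2\mathcal E(\psi).$$
As $\Lambda$ increases to $V\setminus W$, the quantity $\nu(W)$ increases to $\mathbb P_x(\tau_W<\infty)$. ∎

**Proposition 3.4** (Convergence). *From any starting vertex $x$, the walk converges almost surely to a point of $\partial U$, whose law has no atoms.*

*Proof.* Fix $\xi\in\partial U$. Put $\rho_j=\kappa^{-3j}|x-\xi|$ and $\psi=\frac1n\sum_{j=1}^n\psi_{\xi,\rho_j}$. By (2.1), at most one summand is nonconstant on any given edge, so $\mathcal E(\psi)\le C/n$ by (2.3). By Lemma 3.3, the walk visits $B(\xi,\rho_n)$ with probability at most $Cg(x,x)/n$. Thus $\xi$ is almost surely not an accumulation point of the walk.

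By transience $|X_n|\to1$, and then $|X_{n+1}-X_n|\to0$ by Lemma 2.1. The accumulation set is therefore a connected subset of $\partial U$. It almost surely avoids a fixed countable dense set, so it is a single point. By the first paragraph, the law of this point has no atoms. ∎

Propositions 3.2 and 3.4 prove the Poisson boundary part of Theorem 1.3.

## 4. The Green function near a boundary point

Keep the notation $\xi,r,R,A_s,L_\theta,S_\theta$ of Section 2.1. We first show that a superharmonic function which is large on a path crossing an annulus is also large on most of the sets $S_\theta$. The path may run arbitrarily close to $\partial U$.

**Lemma 4.1** (Barrier lemma). *Let $r\le\rho\le R/4$. Let $u:V\to(0,1]$ satisfy $\Delta u\le0$, and suppose that $u=1$ on a finite path $\gamma$ from $B(\xi,\rho)$ to the complement of $B(\xi,4\rho)$. Then*
$$\int_{-1/2}^{1/2}\max_{S_\theta}\log\frac1u\;d\theta\le C.$$

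*Proof.* We regard $\gamma$, with its edges, as a compact subset of $U$.

*Step 1: the cutoff.* The path contains a crosscut of $Q=\{z\in U:\rho<t<4\rho\}$ joining its two circular sides. This crosscut divides $Q$ into two domains $Q_+$ and $Q_-$, labelled so that $\overline{Q_\pm}$ meets $\partial U$ only where $\pm\theta>1$. Choose piecewise linear functions with values in $[0,1]$ as follows:

- $\alpha=1$ on $(-\infty,1/2]$ and $\alpha=0$ on $[1,\infty)$;
- $\beta_0=1$ on $[r,R]$ and $\beta_0=0$ off $(r/2,2R)$;
- $\beta_1=1$ on $[2\rho,3\rho]$ and $\beta_1=0$ off $(\rho,4\rho)$.

On $U\setminus\gamma$ define $\chi=\max(\chi_0,\chi_1)$, where
$$\chi_0=\beta_0(t)\alpha(|\theta|),\qquad \chi_1=\begin{cases}\beta_1(t)\alpha(\pm\theta)&\text{on }Q_\pm,\\0&\text{off }Q.\end{cases}$$
Then $\chi$ vanishes outside a compact subset of $U\cap\overline{B(\xi,2R)}$, and it is locally $C/r$-Lipschitz on $U\setminus\gamma$. The interior of a face $F$ is convex and disjoint from $\gamma$, so $\chi$ is $C/r$-Lipschitz on $F\setminus\gamma$. Put
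$$\chi_F=\sup_{F\setminus\gamma}\chi,\qquad m_F=\chi_F\operatorname{osc}_F\log u.$$

*Step 2: $\|m\|\le C$.* Let $\varphi=\chi^2(1/u-1)$ off $\gamma$, and $\varphi=0$ on $\gamma$. This function on $V$ is nonnegative and finitely supported, so $\mathcal E(u,\varphi)\ge0$.

Consider an edge $e=vv'$ with $u(v)<u(v')$. Note that $v\notin\gamma$. If $v'\in\gamma$, interpret $\chi(v')$ as $\chi(v)$ for this edge; this is consistent with $\varphi(v')=0$, because $u(v')=1$. Set
$$\chi_e=\chi(v),\qquad\delta_e=1-\frac{u(v)}{u(v')},\qquad\ell_e=|\chi(v)-\chi(v')|\le \frac Cr|v-v'|.$$
Then
$$\begin{aligned}(u(v')-u(v))(\varphi(v)-\varphi(v'))&=\chi_e^2\delta_e^2\,\frac{u(v')}{u(v)}+\delta_e(1-u(v'))\big(\chi(v)^2-\chi(v')^2\big)\\&\ge\chi_e^2\delta_e^2-2\chi_e\delta_e\ell_e-\ell_e^2\\&\ge\tfrac12\chi_e^2\delta_e^2-3\ell_e^2.\end{aligned}$$
Here and below, sums run over the edges on which $u$ is not constant. The weighted sum of the left side is $-\mathcal E(u,\varphi)\le0$. Hence, by (2.2),
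$$\sum_ew_e\chi_e^2\delta_e^2\le6\sum_ew_e\ell_e^2\le C.\tag{4.1}$$

Superharmonicity and the bounds on degrees and weights give $u(v)\ge cu(v')$, so $\log(u(v')/u(v))\le C\delta_e\le C$. Also, $\chi_F\le\chi_e+Cr^{-1}\operatorname{diam}F$ when $e$ is a side of $F$. Therefore
$$m_F\le C\sum_{e\subset F}\chi_e\delta_e+Cr^{-1}\operatorname{diam}F.$$
Now (4.1) and (2.2) give $\|m\|\le C$.

*Step 3: joining $S_\theta$ to $\gamma$.* Let $|\theta|\le1/2$ and $s\in[2\rho,3\rho]$, and let $z$ be the point where $A_s$ meets $L_\theta$. If $z\in Q_+\setminus\gamma$, follow $A_s$ from $z$ in the direction of decreasing angle. If $z\in Q_-\setminus\gamma$, follow it in the direction of increasing angle. In either case we hit $\gamma$ before reaching $\partial U$, and $\chi_1=1$ until we do.

Let $\Gamma$ be the union of $L_\theta$ and this arc, excluding the arc's final point. If $z\in\gamma$, let $\Gamma=L_\theta$. The set $\Gamma$ is connected. Every face meeting it has $\chi_F=1$, since $\chi_0$ is continuous on $U$ and equals $1$ on $L_\theta$. By local finiteness, one of these faces meets $\gamma$, and so has a vertex where $u=1$. Thus (2.4) gives
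$$\max_{S_\theta}\log\frac1u\le m(L_\theta)+m(A_s).$$
Average over $s$ and $\theta$, and apply Lemma 2.2 and Step 2. ∎

Write $B_j=V\cap B(\xi,\kappa^jr)$.

**Proposition 4.2** (Factorization). *For vertices $x\notin B_5$ and $y\in B_0$, put*
$$a(x)=\sup_{B_4}g_x,\qquad b(y)=\sup_{V\setminus B_1}g_y.$$
*Then $c\,a(x)b(y)\le g(x,y)\le C\,a(x)b(y)$.*

*Proof.* Both $a=a(x)$ and $b=b(y)$ are positive and finite.

By (2.1), the walk from $x$ can first enter $B_2$ only at a vertex outside $B_1$. So (2.5) gives $g(x,y)\le b\,\mathbb P_x(\tau_{B_2}<\infty)$. Every edge on which $\psi_{\xi,\kappa^2r}$ is not constant has both ends in $B_4$, again by (2.1). Lemma 3.3 and (2.3) now give $\mathbb P_x(\tau_{B_2}<\infty)\le Ca$, which proves the upper bound.

For the lower bound, recall that superlevel sets of the Green function are connected. So $\{g_x>a/2\}$ contains a path from $B_4$ to $x$, and $\{g_y>b/2\}$ contains a path from $y$ to $V\setminus B_1$. Apply Lemma 4.1 to $\min(1,2g_x/a)$ with $\rho=\kappa^4r$, and to $\min(1,2g_y/b)$ with $\rho=r$.

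Adding the two estimates, we find a single $\theta$ such that $g_x\ge ca$ and $g_y\ge cb$ on $S_\theta$. By (2.5), (2.6) and Lemma 2.3,
$$g(x,y)\ge\min_{S_\theta}g_y\cdot\min_{S_\theta}g_x\cdot\operatorname{cap}S_\theta\ge c\,ab.\qquad∎$$

If $x_0$ also lies outside $B_5$, then $M_y(x)$ is comparable to $a(x)/a(x_0)$, which does not depend on $y$. So there is a constant $K$ such that, for all $\xi\in\partial U$ and $0<r\le\kappa^{-5}/2$,
$$M_y(x)\le KM_{y'}(x)\qquad\text{if }y,y'\in B(\xi,r)\text{ and }x,x_0\notin B(\xi,\kappa^5r).\tag{4.2}$$

## 5. The Martin boundary

We use the following form of the Riesz decomposition. If $0\le p\le Ng_{x_0}$ for some $N$, and $\Delta p\le0$, then
$$p=\sum_y(-\Delta p(y))\,g_y.\tag{5.1}$$
To see this, write
$$p(x)=\mathbb E_xp(X_k)+\sum_{j<k}\mathbb E_x\big[-\Delta p(X_j)/w_{X_j}\big].$$
The first term tends to $0$, because $\mathbb E_xg_{x_0}(X_k)$ is the tail of the convergent series defining $g(x,x_0)$.

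For $\xi\in\partial U$, let $\mathcal H_\xi$ be the set of positive harmonic functions $h$ with $h(x_0)=1$ such that $h/g_{x_0}$ is bounded on $V\setminus B(\xi,\varepsilon)$ for every $\varepsilon>0$.

**Proposition 5.1.** *The set $\mathcal H_\xi$ has exactly one element $M_\xi$, and $M_y\to M_\xi$ pointwise as $y\to\xi$.*

*Proof.* Since $M_y(x)\le1/\mathbb P_{x_0}(\tau_{\{x\}}<\infty)$, every sequence $y_n\to\xi$ has a subsequence along which $M_{y_n}$ converges pointwise. The limit $h$ is harmonic and nonnegative with $h(x_0)=1$, and hence positive.

For small $r$, choose a vertex $y'\in B(\xi,r)$. By (4.2), we have $h\le KM_{y'}$ off $B(\xi,\kappa^5r)$. By (2.5), $M_{y'}$ is at most a multiple of $g_{x_0}$. So $h\in\mathcal H_\xi$, and it remains to prove uniqueness.

Let $h\in\mathcal H_\xi$ and $x\in V$. Take $r\le\kappa^{-5}/2$ so small that $x,x_0\notin B(\xi,\kappa^5r)$, and then take $N$ such that $h\le Ng_{x_0}$ off $B(\xi,r/\kappa)$. The function $p=\min(h,Ng_{x_0})$ is superharmonic and equals $h$ off $B(\xi,r/\kappa)$. By (2.1), it is harmonic off $B(\xi,r)$.

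By (5.1), therefore, $p=\sum_{y\in B(\xi,r)}\mu(y)M_y$ with $\mu\ge0$. Evaluating at $x_0$ gives $\sum\mu(y)=1$. Thus $h(x)=p(x)$ is an average of the numbers $M_y(x)$ with $y\in B(\xi,r)$. The same holds for any other element of $\mathcal H_\xi$, so (4.2) gives
$$h\le Kh'\qquad\text{for all }h,h'\in\mathcal H_\xi.\tag{5.2}$$

Given $h,h'\in\mathcal H_\xi$, let $\lambda=\inf h/h'\le1$. If $\lambda<1$, then $(h-\lambda h')/(1-\lambda)$ belongs to $\mathcal H_\xi$. By (5.2) it is at least $h'/K$, which contradicts the definition of $\lambda$. Hence $h\ge h'$, and by symmetry $h=h'$. ∎

*Proof of Theorem 1.3.* Only the conclusions of Theorem 1.2 remain. If $h$ is harmonic, nonzero and $0\le h\le M_\xi$, then $h/h(x_0)\in\mathcal H_\xi$, so $h=h(x_0)M_\xi$. This proves (2).

Consider the map $z\mapsto M_z$ from the compact set $V\cup\partial U$ to $\mathbb R^V$. It is continuous, because the vertices are isolated and $M_\xi=\lim_{y\to\xi}M_y$ at every boundary point.

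The map is also injective. For $y\in V$, the function $M_y$ fails to be harmonic at $y$ and nowhere else, whereas each $M_\xi$ is harmonic everywhere. If $M_\xi=M_{\xi'}$ with $\xi\ne\xi'$, then this function lies in $\mathcal H_\xi\cap\mathcal H_{\xi'}$, and so is bounded by a multiple of $g_{x_0}$ on all of $V$. By (5.1) it would vanish, contradicting $M_\xi(x_0)=1$.

A continuous injection from a compact space to a Hausdorff space is a homeomorphism onto its image. This gives (1) and (3). ∎
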